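\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathbf{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\nf}{nf}

\begin{document}

\title{The stable homotopy classification of $(n-1)$-connected $(n+k)$-dimensional polyhedra in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\textbf{Abstract}\quad
For every fixed $k$ and $n\ge k+1$ we construct a normal form for the homotopy types of $(n-1)$-connected polyhedra of dimension at most $n+k$. A deterministic algorithm computes it from a triangulation in polynomial time. The normal forms make up a complete list without repetitions, and membership in this list, or in its sublist of indecomposable types, can be tested in polynomial time. No condition is imposed on torsion, so all the wild cases are included. For suspensions of any fixed dimension, stable or not, homotopy equivalence, domination and indecomposability are also decidable in polynomial time. For $k=n$, in contrast, homotopy equivalence is at least as hard as graph isomorphism and domination is NP-hard.

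\medskip
\noindent\textbf{Keywords}\quad Stable homotopy type; indecomposable; matrix problem; normal form}

\section{Introduction}

Write $\A_n^k$ for the homotopy category of $(n-1)$-connected finite polyhedra of dimension at most $n+k$. The range $n\ge k+1$ is the stable one, and every finite polyhedron enters it after enough suspensions. To classify $\A_n^k$ means to list its homotopy types, to single out the indecomposable ones, and to say how the others split. Work of Whitehead, Chang \cite{Ch}, and Baues and Hennes \cite{BH} achieves this for $k\le3$. For $k\ge4$ the problem is wild, by a theorem of Drozd \cite{Dr}.

Further progress has come from restricting the homology. Baues and Drozd \cite{BD1,BD2} listed the torsion free types for $k=4,5$. Drozd \cite{Dr} treated $k=6$ up to congruence, that is, up to equivalence at each prime, and showed that even the torsion free problem is wild for $k\ge7$. Pan and Zhu \cite{PZ} allowed odd torsion for $k=4$, and later found the congruence classes for $k=5$ \cite{ZP}.

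Wildness excludes a table of one-parameter families. It does not exclude a normal form which, like the Jordan form of a matrix, can be computed efficiently and decides equivalence. Brown \cite{Br} showed that homotopy equivalence of simply connected polyhedra with finite homotopy groups is decidable, and Nabutovsky and Weinberger \cite{NW} outlined an algorithm without the finiteness assumption. \v{S}imkov\'a \cite{Si} gave a detailed algorithm that covers stable homotopy equivalence. It enumerates orbits of Postnikov invariants, which can be exponentially large. \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner \cite{C1} compute a Postnikov system in polynomial time in fixed dimension, but their output depends on the triangulation. We know of no earlier polynomial-time test for stable homotopy equivalence.

In this paper we solve the classification problem of $\A_n^k$ in this effective sense, for all $k$ and with arbitrary torsion. Each polyhedron is assigned, in polynomial time, a Postnikov system whose written description depends only on its homotopy type. The classification is up to homotopy equivalence, not only up to congruence. We also recognize the indecomposable types and compute wedge decompositions. The tests for equivalence, domination and indecomposability extend to all suspensions, and we show that the first two become hard as soon as $k=n$.

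The proof attaches a matrix problem to each Postnikov stage. The automorphism group of a stage is usually infinite, but it acts on the next Postnikov invariant through the units of a finite ring of bounded characteristic, subject to a bounded number of determinant conditions. We give a polynomial-time normal form for every such matrix problem. This step follows the reduction scheme of Belitski\u{\i} and Sergeichuk \cite{Be,Se} over algebraically closed fields. Its closest predecessor is the polynomial-time canonical form of Qiao and Sun \cite{QS} for matrix tuples over finite fields. We need bimodules over finite rings, and give a direct proof. The use of determinants to separate the members of a congruence class comes from integral representation theory; see \cite{DK} for polyhedra.

Section 2 fixes the conventions and ends with the statements of the results. Section 3 computes the endomorphisms of a Postnikov stage. Section 4 solves the matrix problems, and Section 5 reduces the classification of $\A_n^k$ to them. Section 6 treats indecomposable types and summands. Section 7 goes beyond the stable range.

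\section{Preliminaries}

A \emph{polyhedron} is a finite pointed simplicial set, given by the table of faces of its nondegenerate simplices. Finite simplicial complexes are a special case. We identify simplicial sets with their realizations. A polyhedron is \emph{indecomposable} if it is neither contractible nor equivalent to a wedge of two noncontractible polyhedra. We say that $X$ is \emph{dominated} by $Y$ if the identity of $X$ factors through $Y$ up to homotopy. Connectivity assumptions on the input are promised, not tested.

All algorithms are deterministic. \emph{The words ``compute'' and ``decide'' always mean in time polynomial in the length of the input}, the bounds on the dimension being fixed. A finitely generated abelian group is given by its list of invariant factors in binary, with one $0$ for each summand $\Z$. Smith and Hermite normal forms \cite{KB} allow us to compute kernels, images, groups of homomorphisms and solutions of linear equations. They also give a unique description of each subgroup and a distinguished representative of each coset.

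Let $n\ge2$, put $d=n+k$, and let $P_dX$ be the $d$-th Postnikov section of $X$. Let $\mathcal P$ be the homotopy category of $(n-1)$-connected spaces whose homotopy groups are finitely generated and vanish above degree $d$.

\begin{proposition}\label{stable}
\begin{enumerate}
\item[(1)] For $n\ge k+1$ the suspension $\A_n^k\to\A_{n+1}^k$ is full, essentially surjective and reflects isomorphisms.
\item[(2)] Let $n\ge k+2$. Then $\mathcal P$ is additive, and $H^t(-;\pi)$ is an additive functor on it for $0<t\le d+1$. The functor $P_d:\A_n^k\to\mathcal P$ is additive and fully faithful. Its essential image consists of the $Q$ such that $H_d(Q)$ is free and $H_{d+1}(Q)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) and the additivity of the categories are standard consequences of the Freudenthal theorem \cite{Co}. The pair $(Q\times Q,Q\vee Q)$ is $(2n-1)$-connected and $d+1\le 2n-1$. So $Q\in\mathcal P$ has a multiplication with unit, unique up to homotopy, which induces the addition of maps. For the same reason all cohomology classes of degree $0<t\le d+1$ are primitive.

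The map $Y\to P_dY$ is $(d+1)$-connected. This gives $[X,Y]=[X,P_dY]=[P_dX,P_dY]$ and the two conditions on homology. Conversely, if $Q$ satisfies them, its homology decomposition provides a finite complex of dimension at most $d$ with a $(d+1)$-connected map to $Q$.
\end{proof}

\begin{theorem}[\textbf{Main theorem}]\label{main}
Fix $k\ge0$ and $n\ge\max(2,k+1)$. There are sets of words $\mathcal I\subset\mathcal L$ and a map $X\mapsto\nf(X)$ from the polyhedra in $\A_n^k$ onto $\mathcal L$ with the following properties.
\begin{enumerate}
\item[(1)] The word $\nf(X)$ can be computed in polynomial time, and
\[\nf(X)=\nf(Y)\quad\Longleftrightarrow\quad X\simeq Y.\]
It describes a Postnikov system of $X$ (of $\Sigma X$ if $n=k+1$).
\item[(2)] $X$ is indecomposable if and only if $\nf(X)\in\mathcal I$. Membership of a word in $\mathcal L$, and in $\mathcal I$, can be decided in time polynomial in its length.
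\item[(3)] Given $X$ and the primes dividing the order of the torsion of $H_*(X)$, one can compute in polynomial time the words $\nf(X_1),\dots,\nf(X_t)$ of a decomposition $X\simeq X_1\vee\dots\vee X_t$ into indecomposables.
\item[(4)] One can decide in polynomial time whether $X$ is a wedge summand of $Y$.
\end{enumerate}
\end{theorem}

In particular, for arbitrary polyhedra $X$ of dimension at most $k$, the word $\nf(\Sigma^{k+2}X)$ is a complete invariant of the stable homotopy type, computable in polynomial time.

The primes in (3) cannot be omitted unless integers can be factored in polynomial time. Indeed, a Moore space of $\Z/q$ has a model with $O(\log q)$ simplices. It is obtained by suspending the complex of the presentation $\langle a_0,\dots,a_l\mid a_{j+1}=a_j^2,\ \prod a_j^{q_j}=1\rangle$, where the $q_j$ are the binary digits of $q$.

\begin{theorem}\label{susp}
Fix $d$. Given connected polyhedra $X,Y$ of dimension at most $d$, one can decide in polynomial time whether $\Sigma X\simeq\Sigma Y$, whether $\Sigma X$ is dominated by $\Sigma Y$, and whether $\Sigma X$ is indecomposable.
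\end{theorem}

\begin{theorem}\label{hard}
Fix $n\ge2$. For polyhedra in $\A_n^n$ with torsion free homology, graph isomorphism reduces in polynomial time to homotopy equivalence, and domination is NP-hard.
\end{theorem}

By Proposition \ref{stable}(1) it is enough to prove the main theorem for $n\ge k+2$. We assume this until the end of Section 6.

\section{Techniques}

\begin{definition}
A \emph{tower} $Q$ consists of finitely generated abelian groups $\pi_i$, simplicial sets $Q_i$ and normalized cocycles $\kappa_i\in Z^{i+1}(Q_{i-1};\pi_i)$, for $n\le i\le d$. Here $Q_{n-1}$ is a point, and a $t$-simplex of $Q_i$ is a pair $(x,z)$ with
\[x:\Delta^t\to Q_{i-1},\qquad z\in C^i(\Delta^t;\pi_i),\qquad \delta z=x^*\kappa_i .\]
\end{definition}

Thus $Q_i\to Q_{i-1}$ is the fibration with fibre $K(\pi_i,i)$ and Postnikov invariant $[\kappa_i]$. A simplex is stored as the list of the values of its cochains. A cochain or a map is \emph{computable} if it is specified by data of polynomial size, from which a fixed algorithm computes its value on any simplex of bounded dimension. The cocycles of all our towers will be computable. We use the following results of \cite[Theorem 1.2, Sections 3 and 4]{C1}.

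\begin{theorem}[\cite{C1}]\label{effective}
\begin{enumerate}
\item[(1)] From $X\in\A_n^k$ one can compute a tower $Q$ with $Q_d\simeq P_dX$.
\item[(2)] Let $B$ be $Q_i$ or $Q_i\times Q_i$ for a given tower $Q$. In any fixed range of degrees one can compute a chain complex $D$ of finitely generated free abelian groups, together with computable mutually inverse homotopy equivalences $a:C_*(B)\to D$, $b:D\to C_*(B)$ and a computable homotopy $\eta$ with $1-ba=\partial\eta+\eta\partial$.
\end{enumerate}
\end{theorem}

Consequently we can compute the cohomology of $B$, the class of a computable cocycle, and the homomorphism induced by a computable map. If a computable cocycle $z$ is cohomologous to zero, we solve $zb=\delta w$ on $D$ and obtain a computable cochain $wa+z\eta$ with coboundary $z$. Every cohomology class has a \emph{standard} cocycle $wa$, where $w$ is its distinguished representative on $D$.

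\begin{definition}
A \emph{code} is a word $(\pi_n,x_n,\dots,\pi_d,x_d)$, where $x_i$ is an element of $H^{i+1}(Q_{i-1};\pi_i)$ written in the computed coordinates. Here $Q_{i-1}$ is built from the preceding entries, and $Q_i$ is built from the standard cocycle of $x_i$.
\end{definition}

\begin{lemma}\label{exponent}
There is an integer $N\ge2$, depending only on $k$, which annihilates $H^{i+1}(Q_{i-1};\pi)$ for all towers $Q$, all $i\le d$ and all $\pi$.
\end{lemma}

\begin{proof}
Since $i+1\le2n-1$, the Serre exact sequences give this group a filtration whose quotients embed in the groups $H^{i+1}(K(\pi_l,l);\pi)$ with $n\le l<i$. Let $\mathcal H_s$ be the $s$-th integral homology group of the spectrum $H\Z$. Then $\mathcal H_0=\Z$, and $\mathcal H_s$ is finite for $s>0$. For $l<t<2l$, the group $H_t(K(\pi_l,l))$ is an extension of $\operatorname{Tor}(\mathcal H_{t-l-1},\pi_l)$ by $\mathcal H_{t-l}\otimes\pi_l$. Apply this for $t=i,i+1$ and use universal coefficients.
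\end{proof}

Let $P,Q$ be towers. A \emph{tower map} $P_i\to Q_i$ is defined inductively as a map
\begin{equation}\label{towermap}
(x,z)\longmapsto(fx,\ gz+x^*h),\qquad \delta h=f^*\kappa_i^Q-g\,\kappa_i^P ,
\end{equation}
where $f:P_{i-1}\to Q_{i-1}$ is a tower map, $g:\pi_i^P\to\pi_i^Q$ is a homomorphism and $h\in C^i(P_{i-1};\pi_i^Q)$. Similar maps are used in \cite{Si}. The map \eqref{towermap} induces $g$ on $\pi_i$. A pair $(f,g)$ extends to a tower map exactly when the obstruction
\[o(f,g)=f^*[\kappa_i^Q]-g_*[\kappa_i^P]\in H^{i+1}(P_{i-1};\pi_i^Q)\]
vanishes. If it vanishes and $f$ is computable, then we can compute an extension.

Our constructions with towers are nested a bounded number of times, so their polynomial bounds compose. Long sums are the one exception. We treat them with the addition introduced in \cite{C2}.

\begin{lemma}\label{sums}
Given computable tower maps $f_1,\dots,f_r:Q_i\to Q_i$ and integers $a_1,\dots,a_r$ in binary, one can construct a computable tower map in the class $\sum a_jf_j$.
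\end{lemma}

\begin{proof}
We construct computable multiplications $\mu_i$ on $Q_i$, with the zero simplex as strict unit. Given $\mu_{i-1}$, the cocycle $\mu_{i-1}^*\kappa_i-p_1^*\kappa_i-p_2^*\kappa_i$ vanishes on $Q_{i-1}\vee Q_{i-1}$, and its class is zero by Proposition \ref{stable}. Write it as $\delta\sigma_i$ with $\sigma_i$ computable. After subtracting from $\sigma_i$ the pullbacks of its restrictions to the two factors, we may assume that $\sigma_i$ vanishes on the wedge. Put
\begin{align*}
\mu_i\big((x,z),(x',z')\big)&=\big(\mu_{i-1}(x,x'),\ z+z'+(x,x')^*\sigma_i\big),\\
\nu_i(x,z)&=\big(\nu_{i-1}x,\ -z-(x,\nu_{i-1}x)^*\sigma_i\big).
\end{align*}
Then $\nu_i$ is a right inverse for $\mu_i$, and both operations preserve tower maps.

By repeated doubling, $\sum a_jf_j$ is obtained with a polynomial number $L$ of these operations. Evaluate them on a simplex, and let $\ell_t$ bound the bit length of all integers that occur on levels at most $t$. On level $t$, each operation forms signed sums of at most two earlier entries and one value of $\sigma_t$. That value has length polynomial in $\ell_{t-1}$ and the input. So $\ell_t$ exceeds such a polynomial by at most $2L$. As there are at most $k+1$ levels, all lengths are polynomial.
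\end{proof}

Put $E_i=[Q_i,Q_i]$ and $\Lambda_i=\prod_{l\le i}\End(\pi_l)$. Let $\rho:E_i\to\Lambda_i$ be the action on homotopy groups, and let $c=N^{k+1}$.

\begin{proposition}\label{endo}
One can compute tower maps that generate the additive group of $E_i$. Moreover $c\Lambda_i\subset\rho(E_i)$, and the $2^{k+1}$-st power of the ideal $\ker\rho$ is zero.
\end{proposition}

\begin{proof}
We use the following sequence, a Postnikov counterpart of the bimodule description in \cite[Theorem 1.1]{Dr}:
\[H^i(Q_{i-1};\pi_i)\longrightarrow E_i\longrightarrow E_{i-1}\times\End(\pi_i)\xrightarrow{\ o\ }H^{i+1}(Q_{i-1};\pi_i).\]
The first map sends a cocycle $h$ to the tower map \eqref{towermap} with $f=g=0$. Its image has square zero. The map $o$ is additive by Proposition \ref{stable}, and exactness at the third term is naturality of Postnikov invariants together with \eqref{towermap}. An element of $E_i$ with zero image factors through the fibre $K(\pi_i,i)$, by a class in $H^i(Q_i;\pi_i)$ that vanishes on the fibre. By the Serre sequence this class comes from $Q_{i-1}$. So the sequence is exact.

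Suppose that generators of $E_{i-1}$ are known, and adjoin generators of $\End(\pi_i)$. Compute a basis of the lattice of their integer combinations that are killed by $o$. Realize each basis vector by Lemma \ref{sums} and extend it to $Q_i$. Together with generators of $H^i(Q_{i-1};\pi_i)$, these maps generate $E_i$.

The other two assertions follow by induction on $i$, from $o(Nf,Ng)=0$ and from the square zero property.
\end{proof}

\section{The solution of matrix problems over finite rings}

Fix an integer $m\ge2$. In this section rings are finite and annihilated by $m$, and are given by structure constants. Subrings contain $1$. By finiteness, an element of a subring that is invertible in the ring is invertible in the subring.

\begin{lemma}\label{rings}
For a ring $S$ with radical $J$ one can compute:
\begin{enumerate}
\item[(1)] the ideal $J$, an isomorphism of $S/J$ with a product of matrix rings over fields, and orthogonal primitive idempotents with sum $1$;
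\item[(2)] the simple $S$-modules, a maximal submodule of a given nonzero finite module, and an isomorphism between two given isomorphic semisimple modules;
\item[(3)] the image of a given homomorphism $\chi$ from $S^\times$ to a fixed finite group, with one preimage of each element, provided that $\chi$ can be evaluated in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
R\'onyai \cite{Ro} computes the radical and an explicit Wedderburn decomposition of an $\Fp$-algebra deterministically, in time polynomial in its dimension and in $p$. Apply this to $S/pS$ for the primes $p\mid m$. Idempotents are lifted modulo a nilpotent ideal by iterating $e\mapsto3e^2-2e^3$. They are made orthogonal by first replacing each $e$ by $(1-e')e(1-e')$, where $e'$ is the sum of those already lifted. This proves (1), and (2) is linear algebra with matrix units.

For (3) it suffices to find generators of $S^\times$. Take the elements $1+y$, where $y$ runs over additive generators of the powers of $J$. For each factor $\operatorname{Mat}(K)$ of $S/J$, add lifts of the elementary matrices with entries in an $\Fp$-basis of $K$ and of the matrices $\operatorname{diag}(\zeta,1,\dots,1)$. Here $\zeta$ runs over a subset of $K^\times$ containing a primitive root. Shoup \cite{Sh} constructs such a subset deterministically in time polynomial in $p$ and $[K:\Fp]$.
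\end{proof}

A \emph{matrix problem} is a ring $R$ with a finite $R$-bimodule $M$. Its admissible transformations are $x\mapsto uxu^{-1}$ with $u\in R^\times$.

\begin{theorem}\label{matrix}
Given $R$, $M$ and $x\in M$, one can compute $u\in R^\times$ such that $uxu^{-1}$ depends only on $R$, $M$ and the $R^\times$-orbit of $x$.
\end{theorem}

\begin{lemma}\label{step}
Let $S\subset R$ be a subring that does not centralize $x$. One can compute a proper subring $S'\subset S$ and $u\in S^\times$ such that $S'$ and the $S'^\times$-orbit of $uxu^{-1}$ depend only on $R$, $M$, $S$ and the $S^\times$-orbit of $x$.
\end{lemma}

The theorem follows by applying the lemma repeatedly, starting from $S=R$. After at most $\log_2|R|$ steps the current subring centralizes the current element, whose orbit is then a single point. All data stay inside $R$ and $M$, so they do not grow.

\begin{proof}[Proof of Lemma \ref{step}]
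Call data \emph{invariant} if, as written words, they depend only on $R$, $M$, $S$ and the orbit of $x$. Anything computed from invariant data is invariant. Call an element $\theta(x)$ of an $S^\times$-set \emph{covariant} if $\theta(uxu^{-1})=u\cdot\theta(x)$. It suffices to find a covariant $\theta$ and a unit $u$ such that $\theta_0=u\cdot\theta(x)$ is invariant and has stabilizer $S'^\times$, for an invariant proper subring $S'$. Indeed, a unit carrying one output to another then fixes $\theta_0$. All case distinctions below depend only on the orbit of $x$.

Let $V$ be one of the computed simple $S$-modules, of characteristic $p$. Write the field $K=\End_S(V)$ as $\Fp[s]$ with $s\neq0$. Every $K$-linear automorphism of $V$ is induced by a unit of $S$, which we can choose to act trivially on the other simple modules. We first show that any one of three kinds of covariant finishes the proof.

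\medskip\noindent
(A) \emph{A $K$-subspace $W$ with $0\ne W\ne V$.} Move $W$ to the span $W_0$ of the first $\dim W$ vectors of the computed basis. Take $S'=\{a:aW_0\subset W_0\}$.

\medskip\noindent
(B) \emph{An element $y\in\End_{\Fp}(V)$ outside $K$.} Let $\mathcal A$ be the algebra generated by $s$ and $y$. If it is not semisimple, apply (A) to $\operatorname{rad}(\mathcal A)V$.

Suppose that it is semisimple. Construct a basis of words in $s,y$ as follows: start from $1$, multiply the words already chosen by $s$ and by $y$ in order, and keep each product that is independent of its predecessors. Since $S$ commutes with $s$, the structure constants in this basis and the coordinates of $s$ and $y$ are invariant. So are the simple $\mathcal A$-modules computed from them, and their multiplicities in $V$. This gives an invariant $\mathcal A$-module $V'$ isomorphic to $V$. It is a $K$-space through $s$, so we can choose an invariant $K$-linear isomorphism $\beta:V'\to V$. The operator $y_0=\beta\,y_{V'}\beta^{-1}$ is invariant. Now compute an $\mathcal A$-isomorphism $\alpha:V\to V'$. The $K$-linear automorphism $\beta\alpha$ conjugates $y$ to $y_0$. Take for $S'$ the centralizer of $y_0$ in $S$. It is proper because $y_0\notin K$.

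\medskip\noindent
(C) \emph{An $\Fp$-subspace $W$ with $0\ne W\ne V$.} For $1\le j<[K:\Fp]$ put
\[W_j=W\cap s^{-j}(W+sW+\dots+s^{j-1}W).\]
If some $W_j$ is neither $0$ nor $W$, replace $W$ by the first such $W_j$ and start again. When this stops, each $s^jW$ either lies in the sum of its predecessors or meets that sum in $0$. Hence $KW=W\oplus W'$, where $W'$ is the sum of the $s^jW$ with $W_j=0$. If $KW\ne V$, apply (A) to $KW$. Otherwise the projection onto $W$ along $W'$ is a covariant idempotent other than $0$ and $1$. It is not in $K$, so (B) applies.

\medskip
We now extract a covariant from $x$. Let $U$ be the $S$-subbimodule of $M$ generated by the elements $ax-xa$, $a\in S$. It is nonzero. Since $uxu^{-1}-x=(ux-xu)u^{-1}\in U$, the subbimodule attached to $uxu^{-1}$ lies in $U$, and by symmetry equals $U$. So $U$ and the distinguished representative $x_0$ of $x+U$ are invariant. Compute a maximal subbimodule $U'\subset U$ and put $L=U/U'$. This simple bimodule is annihilated by a prime $p$, and on both sides by the radical $J$ of $S$. Put
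\[v=x-x_0+U'\in L,\qquad \partial a=ax_0-x_0a+U'\in L\quad(a\in S).\]
The map $\partial$ is an invariant derivation, and $v$ is covariant for the action
\[u\cdot v=(\partial u)u^{-1}+uvu^{-1}.\]

\emph{Case 1: $\partial J\ne0$.} The restriction of $\partial$ to $J$ is a bimodule map, so it is onto $L$. Solve $\partial j=-v$ with $j\in J$. Then $(1+j)\cdot v=0$. The stabilizer of $0$ is the unit group of the proper subring $S'=\ker\partial$.

\emph{Case 2: $\partial J=0$.} Now $\partial$ is a derivation of the separable $\Fp$-algebra $S/(J+pS)$. Hence $\partial a=av_0-v_0a$ for some $v_0\in L$, which we compute from $\partial$. Subtracting a lift of $v_0$ from $x_0$, we may assume $\partial=0$. Then units act on $v$ by conjugation. Moreover $S$ does not centralize $v$, because the elements $ax-xa$ generate $U$.

The bimodule $L$ is a simple module over $S_1\otimes_{\Fp}S_2^{\rm op}$ for two simple factors $S_1,S_2$ of $S/J$. Let $V_1,V_2$ be their simple modules. This algebra is semisimple and acts faithfully on $\Hom_{\Fp}(V_2,V_1)$. So we can compute an invariant embedding $L\subset\Hom_{\Fp}(V_2,V_1)$, and regard $v$ as a nonzero covariant linear map. Write $\End_S(V_j)=K_j=\Fp[s_j]$.

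If $S_1=S_2$, apply (B) to $v$. Let $S_1\ne S_2$. If $v$ is not surjective, apply (C) to its image, and if it is surjective but not injective, apply (C) to its kernel. Let $v$ be bijective. If $vs_2v^{-1}\notin K_1$ or $v^{-1}s_1v\notin K_2$, apply (B) to the first such element. In the remaining case $vs_2v^{-1}$ is covariant and commutes with $S$, so it is invariant. Thus $v$ is semilinear for an invariant field isomorphism $K_2\to K_1$. Let $v_1$ be the bijection, semilinear for this isomorphism, that matches the computed bases. A unit acting as $v_1v^{-1}$ on $V_1$ and trivially on $V_2$ carries $v$ to $v_1$. Take for $S'$ the centralizer of $v_1$.
\end{proof}

\begin{corollary}\label{det}
Let $\chi$ be a homomorphism from $R^\times$ to a fixed finite abelian group, which can be evaluated in polynomial time. Then Theorem \ref{matrix} holds with $\ker\chi$ in place of $R^\times$.
\end{corollary}

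\begin{proof}
Let $y=uxu^{-1}$ be the output of Theorem \ref{matrix}, and let $C$ be the subring centralizing $y$. The coset $\chi(u)\chi(C^\times)$ depends only on the $\ker\chi$-orbit of $x$. Let $\epsilon$ be its first element in a fixed ordering. By Lemma \ref{rings}(3), find $z\in C^\times$ with $\chi(zu)=\epsilon$, and find $t\in R^\times$ with $\chi(t)=\epsilon$ using only $R$, $\chi$ and $\epsilon$. Then $t^{-1}zu$ lies in $\ker\chi$ and carries $x$ to $t^{-1}yt$.
\end{proof}

\section{The reduction of the classification problem of $\A_n^k$}

From now on $G,G'$ denote finitely generated graded abelian groups, concentrated in a fixed finite set of degrees. Put $\Lambda(G,G')=\prod_i\Hom(G_i,G'_i)$ and $\Lambda(G)=\Lambda(G,G)$. The \emph{free part} of $f\in\Lambda(G,G')$ is the family of integer matrices that it induces modulo torsion. If $G_i$ and $G_i'$ have the same rank, $\det_if$ denotes the determinant of the $i$-th matrix, which is defined up to sign. The empty determinant is $1$. These notions also make sense modulo $m$.

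For fixed $m$, Gaussian elimination writes a matrix in $SL_b(\Z/m)$ as a product of $O(b^2)$ elementary matrices. So we can compute a lift to $SL_b(\Z)$.

\begin{lemma}\label{lift}
Let $\bar f\in\Lambda(G,G')/m$ have a left inverse in $\Lambda(G',G)/m$. It lifts to a split injection if and only if $G$ is isomorphic to a direct summand of $G'$ and $\det_i\bar f=\pm1$ whenever $G_i$ and $G'_i$ have equal rank. If $G=G'$, such a lift is an automorphism and can be computed.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency work in one degree, and write $G=\Z^b\oplus T\oplus T^\circ$. Here $T$ is the torsion at the primes dividing $m$, and $T^\circ$ is the remaining torsion. Decompose $G'$ likewise. Homomorphisms are triangular for these decompositions, so it suffices to lift the three diagonal blocks to split injections.

The free block is a left invertible matrix over $\Z/m$. If it is not square, it consists of the first columns of a matrix of determinant $1$. If it is square, it has determinant $\pm1$. In both cases it lifts to a split injection. On $T$ any lift will do, since the elements of $1+m\End(T)$ are invertible. On $T^\circ$ every homomorphism is a lift. We choose a split injection, and the identity if $G=G'$.
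\end{proof}

\begin{proposition}\label{normal}
From a tower $P$ one can compute a code $\nf(P)$ that depends only on the homotopy type of $P_d$, and whose tower $Q$ satisfies $Q_d\simeq P_d$.
\end{proposition}

\begin{proof}
Suppose that the entries of index less than $i$ have been computed and depend only on the homotopy type. Suppose also that we have a computable tower map $\varphi:P_{i-1}\to Q_{i-1}$ that is an equivalence. The next entry is $\pi=\pi_i^P$, written by its invariant factors. Put $M=H^{i+1}(Q_{i-1};\pi)$ and compute $x\in M$ with $\varphi^*x=[\kappa^P_i]$.

The ring $E=\End(\pi)\times E_{i-1}$ acts on the left of $M$ through its first factor and on the right through its second. Conjugation by a unit $(g,f)$ is
\[x\longmapsto g_*(f^{-1})^*x .\]
By naturality of Postnikov invariants, the $E^\times$-orbit of $x$ depends only on the homotopy type of $P_d$, and not on $P$ or $\varphi$.

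Let $\Lambda=\End(\pi)\times\Lambda_{i-1}$, and let $\rho:E\to\Lambda$ be the natural map. By Whitehead's theorem, $u\in E$ is a unit exactly when $\rho(u)$ is. By Proposition \ref{endo}, $c\Lambda\subset\rho(E)$. Put $m=cN$, and let $R$ be the image of
\[E\longrightarrow\Lambda/m\Lambda\times\End(M)^{\rm op},\qquad (g,f)\longmapsto\big(\rho(g,f),\,f^*\big).\]
By Lemma \ref{exponent}, $R$ is a finite ring annihilated by $m$, and both actions on $M$ factor through it. The determinants define a homomorphism
\[\chi:R^\times\longrightarrow\big((\Z/m)^\times/\pm1\big)^{i-n+1}.\]
Using Proposition \ref{endo}, we compute $R$, $M$ and $\chi$ from $\pi$ and the preceding entries of the code alone.

We claim that the image of $E^\times$ in $R^\times$ is $\ker\chi$. It is clearly contained in $\ker\chi$. Conversely, let $\bar u\in\ker\chi$ and choose a preimage $u\in E$. Lemma \ref{lift} computes $\lambda\in\Lambda^\times$ with $\lambda=\rho(u)+cN\lambda'$ for some $\lambda'\in\Lambda$. Solve $\rho(w)=c\lambda'$. Then $\rho(u+Nw)=\lambda$, so $u+Nw$ is a unit. Its image in $R$ is $\bar u$, because $NM=0$. This proves the claim. The preimage is obtained as an integer combination of the generators, so Lemma \ref{sums} represents its second component by a computable tower map.

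Corollary \ref{det} now computes an element $x_i\in M$ that depends only on the $E^\times$-orbit of $x$, together with a unit $(g,f)$ such that $f^*x_i=g_*x$. We append $x_i$ to the code. Then
\[o(f\varphi,g)=\varphi^*f^*x_i-g_*\varphi^*x=0,\]
so $(f\varphi,g)$ extends to a computable equivalence $P_i\to Q_i$. This completes the induction, which has $k+1$ steps.
\end{proof}

For $X\in\A_n^k$, compute a tower $P$ by Theorem \ref{effective}(1) and put $\nf(X)=\nf(P)$. Propositions \ref{stable} and \ref{normal} prove part (1) of the main theorem. They also identify the list $\mathcal L$. It consists of the codes $w$ whose tower $Q$ satisfies
\[H_d(Q_d)\ \text{is free},\qquad H_{d+1}(Q_d)=0,\qquad \nf(Q)=w .\]
Each of these conditions, and the condition that a word is a code, can be decided.

\begin{remark}
The character $\chi$ cannot be dropped. For a generator $\nu$ of the third stable stem $\Z/24$, the polyhedra $S^n\cup_\nu e^{n+4}$ and $S^n\cup_{5\nu}e^{n+4}$ are equivalent at every prime, but they are not homotopy equivalent.
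\end{remark}

\section{Computation of the indecomposable homotopy types}

\subsection{Idempotents and retracts}

In this subsection $c\ge2$ is any fixed integer, and rings are given by additive generators.

\begin{proposition}\label{idem}
Let $G\ne0$, and let $E$ be a ring with $c\Lambda(G)\subset E\subset\Lambda(G)$. One can decide whether $E$ has an idempotent other than $0$ and $1$. Given the primes not dividing $c$ at which $G$ has torsion, one can compute orthogonal primitive idempotents of $E$ with sum $1$.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(G)$, and let $T^\circ$ be the torsion of $G$ prime to $c$. Every endomorphism with image in $T^\circ$ lies in $c\Lambda$. So $E$ contains the projections onto the summands of $T^\circ$. If $T^\circ\ne0$, it follows that $1$ is primitive exactly when $G$ is cyclic of prime power order, and this can be decided \cite{AKS}. Given the primes, we split off the primary cyclic summands of $T^\circ$ and pass to the corner ring of the complement. We may therefore assume $T^\circ=0$.

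Compute orthogonal primitive idempotents $\epsilon_1,\dots,\epsilon_r$ with sum $1$ in the finite ring $\bar E=E/c\Lambda$. For $I\subset\{1,\dots,r\}$ put $\epsilon_I=\sum_{j\in I}\epsilon_j$. For a prime $p\mid c$, let $r_p(I)$ be the vector of ranks, one for each degree, of the free part of $\epsilon_I$ modulo $p$. It is additive in $I$. Call $I$ \emph{balanced} if $r_p(I)$ is independent of $p$. The whole set is balanced, and so is the difference of two nested balanced sets.

The numbers of primes and of degrees are fixed, so the tuple $\big(|I|,(r_p(I))_p\big)$ takes only polynomially many values. Adding one index at a time, we can list the values attained on the subsets of a given set, with one witness for each. In this way we find a smallest nonempty balanced subset. Removing it and repeating gives a partition into minimal nonempty balanced sets $I_1,\dots,I_t$.

In each degree, the images of the free parts of the $\epsilon_{I_j}$ are projective $\Z/c$-modules of constant rank, hence free. Choose bases of them that together have determinant $1$, and lift this matrix to $SL(\Z)$. This lifts the free parts to orthogonal integer idempotents with sum $1$. Choose lifts $e_j\in E$ of the $\epsilon_{I_j}$ with these free parts. They are orthogonal idempotents with sum $1$ modulo the ideal $c\Hom(G,T)$, where $T$ is the torsion of $G$ and homomorphisms preserve degree. This ideal is nilpotent of index at most $1+\log_2|T|$. The procedure in Lemma \ref{rings} therefore corrects the $e_j$ to orthogonal idempotents with sum $1$. It leaves their free parts unchanged, so their entries stay of polynomial size.

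Finally, each $e_j$ is primitive. Suppose that $e_j=e'+e''$ with nonzero orthogonal idempotents. Neither lies in $c\Lambda$, since the image of an idempotent in $c\Lambda$ is $c$-divisible and $T^\circ=0$. By the Krull--Schmidt theorem, the class of $e'$ is conjugate in $\bar E$ to $\epsilon_I$ for a nonempty proper subset $I\subset I_j$. This set is balanced, because the free part of $e'$ consists of integer idempotents. This contradicts the minimality of $I_j$.
\end{proof}

\begin{proposition}\label{retract}
Let $E$ be a ring with $c\Lambda(G\oplus G')\subset E\subset\Lambda(G\oplus G')$ that contains the projections $e,e'$ onto $G,G'$. One can decide whether there are $f\in e'Ee$ and $g\in eEe'$ with $gf=e$.
\end{proposition}

\begin{proof}
Put $\bar E=E/c\Lambda(G\oplus G')$. We claim that $f,g$ exist exactly when the following conditions hold.
\begin{enumerate}
\item[(a)] $G$ is isomorphic to a direct summand of $G'$.
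\item[(b)] There are $\bar f\in e'\bar Ee$ and $\bar g\in e\bar Ee'$ with $\bar g\bar f=e$, such that $\det_i\bar f=\pm1$ whenever $G_i$ and $G_i'$ have equal rank.
\end{enumerate}
They are clearly necessary. If they hold, Lemma \ref{lift} lifts $\bar f$ to $f$ with a left inverse $l\in\Lambda(G',G)$. Any lift $g_0$ of $\bar g$ satisfies $g_0f=e+cw$ for some $w\in\Lambda(G)$. Then $f$ and $g=g_0-cwl$ lie in $E$, and $gf=e$.

Condition (a) can be decided without factoring. Write all nonzero invariant factors as products of powers of pairwise coprime integers $q_j$, as in \cite{BDS}. Then compare the ranks and the multiplicities of the groups $\Z/q_j^a$.

A left invertible $\bar f$ exists exactly when the rank of $e$ is at most that of $e'$ in every simple factor of $\bar E$ modulo its radical. In that case we find one modulo the radical and take any lift in $e'\bar Ee$. By the Krull--Schmidt theorem, all left invertible $\bar f$ form one orbit under $(e'\bar Ee')^\times$. Their determinant vectors thus form a coset of the group of determinant vectors of these units. Lemma \ref{rings}(3) computes this group, and so decides (b).
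\end{proof}

\subsection{The indecomposable objects of $\A_n^k$}

Let $Q$ be the tower of $\nf(X)$. By Proposition \ref{endo}, Proposition \ref{idem} applies to the ring $\rho(E_d)\subset\Lambda(\pi_*Q_d)$.

Given an idempotent $e\in\rho(E_d)$, we compute a tower $P$ and a map $\iota:P_d\to Q_d$ that identifies $\pi_*P_d$ with $e\pi_*Q_d$. Choose a computable tower map $f$ with $\rho(f)=e$, and replace it $k+1$ times by $3f^2-2f^3$. By Proposition \ref{endo}, $f$ is then idempotent up to homotopy on $Q_d$, and hence on every stage. Suppose that $\iota:P_{i-1}\to Q_{i-1}$ has been constructed, with $f\iota\simeq\iota$. Put $\kappa_i^P=e\circ\iota^*\kappa_i$, a cocycle with values in $e\pi_i$. Since $f$ is a tower map,
\[\iota^*[\kappa_i]=\iota^*f^*[\kappa_i]=e_*\iota^*[\kappa_i].\]
So $\iota$ and the inclusion $e\pi_i\subset\pi_i$ extend to a tower map $P_i\to Q_i$. Its composite with $f$ is the next $\iota$.

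Now let $e_1,\dots,e_t$ be orthogonal idempotents of $\rho(E_d)$ with sum $1$, and let $P^1,\dots,P^t$ be their towers. The sum of the maps $\iota$ is an equivalence $\prod_jP^j_d\to Q_d$. Each factor is a retract of $Q_d$, so it satisfies the homology conditions of Proposition \ref{stable} and is the Postnikov section of some $X_j\in\A_n^k$. That proposition then gives $X\simeq\bigvee_jX_j$. Conversely, a nontrivial wedge decomposition of $X_j$ splits $e_j$. Hence $X_j$ is indecomposable exactly when $e_j$ is primitive.

Let $\mathcal I$ be the set of words in $\mathcal L$ for which $1$ is a primitive idempotent of $\rho(E_d)$. The first assertion of Proposition \ref{idem} proves part (2) of the main theorem.

For part (3), suppose that $\pi_iQ_d$ has a summand $\Z/p^r$ with $p\nmid c$. Its projection lies in $c\Lambda$, so $K(\Z/p^r,i)$ is a retract of $Q_d$ and $H_i(X)$ has $p$-torsion. The given primes therefore suffice for Proposition \ref{idem}. We compute primitive idempotents and output the words $\nf(P^j)$.

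Part (4) follows from Theorem \ref{susp}, proved below. Indeed, by Proposition \ref{stable}(1), $X$ is dominated by $Y$ exactly when $\Sigma X$ is dominated by $\Sigma Y$, and idempotents split in $\A_n^k$.

\section{Beyond the stable range}

\subsection{Suspensions}

Let $Z$ be a connected polyhedron of dimension at most $d$, and put $G=\widetilde H_*(Z)$. The self-maps of $\Sigma Z$ induce a subring $E\subset\Lambda(G)$, because passing to homology respects sums and composites. An algorithm for groups of maps out of a suspension is given in \cite{FV}. We need only the image $E$, which we obtain from a nilpotent model.

\begin{proposition}\label{nilpotent}
One can compute additive generators of $E$. Moreover $c\Lambda(G)\subset E$, where now $c=(r!)^2$ with $r=2^d$.
\end{proposition}

\begin{proof}
Let $F\simeq\Omega\Sigma Z$ be Milnor's free simplicial group on the pointed simplicial set $Z$, and let $\gamma_jF$ be its lower central series. Its abelianization $A$ is the reduced free simplicial abelian group on $Z$, and $\pi_*A=G$. Every self-map of $\Sigma Z$ is represented by a pointed simplicial map $Z\to F$. Its effect on $G$ is that of the linear extension $A\to A$ of the composite $Z\to F\to A$.

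Curtis \cite{Cu} proved that $\gamma_j$ of a connected free simplicial group is $\lceil\log_2j\rceil$-connected. So every pointed map from $Z$ to $\bar F=F/\gamma_{r+1}F$ lifts to $F$. Hence $E$ is the image of the group $H$ of pointed simplicial maps $Z\to\bar F$, under a homomorphism to the additive group $\Lambda(G)$.

In each dimension, $z\mapsto1+\xi_z$ embeds $\bar F$ in the free associative ring on variables $\xi_z$, truncated above degree $r$. Here $\xi_z=0$ for the base point. Leading terms identify $\gamma_j/\gamma_{j+1}$ with the integral Lie polynomials of degree $j$, and these form a direct summand of the degree $j$ part \cite[Chapter 5]{MKS}. The truncated ring has polynomial rank. Since $r$ is fixed, long products and powers with binary exponents can be computed in it.

An element of $H$ is a family $g_z\in\bar F_{\dim z}$, indexed by the nondegenerate simplices and trivial at the base point, such that $d_ig_z=s_Ig_{z'}$ whenever $d_iz=s_Iz'$. Thus $H$ is the equalizer of two homomorphisms $\alpha,\beta:\Pi\to\Pi'$ between products of free nilpotent groups of class $r$. Put
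\[H_j=\{g\in\Pi:\alpha(g)\beta(g)^{-1}\in\gamma_j\Pi'\},\]
so that $H_1=\Pi$ and $H_{r+1}=H$. Since $\gamma_j\Pi'/\gamma_{j+1}\Pi'$ is central, $g\mapsto\alpha(g)\beta(g)^{-1}$ defines a homomorphism $\psi$ from $H_j$ to this group, with kernel $H_{j+1}$. Let $h_1,\dots,h_t$ generate $H_j$. Then $H_{j+1}$ is generated by the iterated commutators of the $h_l$ of weights $2,\dots,r$, and by the products $\prod h_l^{a_l}$, where $a$ runs over a basis of the lattice $\sum a_l\psi(h_l)=0$. After $r$ such steps we have generators of $H$, and hence of $E$.

For the second assertion we use the Mal'cev correspondence. Define
\[\theta\Big(\sum a_zz\Big)=\exp\Big(c\sum a_z\log(1+\xi_z)\Big).\]
This has integer coefficients, because $r!\log(1+\xi_z)$ does. It lies in the group $\exp\mathfrak g$, where $\mathfrak g$ is the rational Lie algebra generated by the $\log(1+\xi_z)$, and this group contains $\bar F$. Every element of $\exp\mathfrak g$ with integer coefficients lies in $\bar F$. Indeed, its leading nonconstant term is a rational Lie polynomial with integer coefficients, hence an integral Lie polynomial. So it can be removed by multiplying by an element of $\bar F$, and we induct on its degree.

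Faces and degeneracies send each variable to a variable or to zero. Therefore $\theta:A\to\bar F$ is a pointed simplicial map. Its composite with $\bar F\to A$ is multiplication by $c$. Any $\lambda\in\Lambda(G)$ is induced by an endomorphism of the reduced chain complex of $Z$, hence by a pointed map $Z\to A$. Composing this map with $\theta$ gives an element of $H$ that induces $c\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{susp}]
The suspensions are simply connected. So $\Sigma X$ is dominated by $\Sigma Y$ exactly when there are maps in both directions whose composite is the identity on $H_*(\Sigma X)$. Propositions \ref{nilpotent} and \ref{retract}, with $Z=X\vee Y$, decide this. A split injection between isomorphic finitely generated abelian groups is bijective. Hence $\Sigma X\simeq\Sigma Y$ exactly when, in addition, the homology groups are isomorphic.

Now take $Z=X$. A nontrivial wedge decomposition of $\Sigma X$ gives a nontrivial idempotent of $E$. Conversely, let $e\in E$ be a nontrivial idempotent. Let $T,T'$ be the mapping telescopes of self-maps inducing $e$ and $1-e$. They are simply connected with finitely generated homology, so they have the homotopy types of polyhedra. The map $\Sigma X\to\Sigma X\vee\Sigma X\to T\vee T'$ is a homology isomorphism, hence an equivalence. Proposition \ref{idem} therefore decides indecomposability.
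\end{proof}

\subsection{The category $\A_n^n$}

We use the familiar encoding of a graph by a space of alternating tensors; compare \cite{HQ}.

\begin{proof}[Proof of Theorem \ref{hard}]
For a simple graph $\Gamma$ with vertex set $V$, let $X_\Gamma\subset\prod_{v\in V}S^n_v$ be the union of the spheres $S^n_v$ and of the products $S^n_u\times S^n_v$ over the edges $uv$. This is a polyhedron of linear size in $\A_n^n$, with torsion free homology. Take coefficients in $\mathbb K=\overline{\mathbb F}_2$. Then $H_n(X_\Gamma)=\mathbb K^V$, and the image of the reduced diagonal $H_{2n}\to H_n\otimes H_n$ is
\[W_\Gamma=\operatorname{span}\{e_u\otimes e_v+e_v\otimes e_u: uv\text{ an edge}\}.\]

Isomorphic graphs give isomorphic polyhedra. Conversely, if $X_\Gamma\simeq X_{\Gamma'}$, we may identify the vertex sets, and some $g\in GL(\mathbb K^V)$ carries $W_\Gamma$ to $W_{\Gamma'}$. The diagonal torus $T$ preserves both spaces. Thus $T$ and $gTg^{-1}$ are maximal tori of the stabilizer of $W_{\Gamma'}$, and they are conjugate in that stabilizer. So we may assume that $g$ normalizes $T$. Then $g$ is monomial, and its permutation is an isomorphism $\Gamma\cong\Gamma'$.

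Let $K_t$ be the complete graph on $t$ vertices. We show that $X_{K_t}$ is dominated by $X_\Gamma$ exactly when $\Gamma$ has a clique of size $t$, which is an NP-hard condition. A clique gives a retraction, by coordinate projection. Conversely, a domination gives a $t$-dimensional subspace $U\subset\mathbb K^V$ with $a\otimes b+b\otimes a\in W_\Gamma$ for all $a,b\in U$. Choose $I\subset V$ such that $U$ projects isomorphically onto $\mathbb K^I$, and let $a_u\in U$ project to $e_u$. For distinct $u,v\in I$, the coefficient of $e_u\otimes e_v$ in $a_u\otimes a_v+a_v\otimes a_u$ is $1$. So $uv$ is an edge, and $I$ is a clique.
\end{proof}

\section{Concluding remarks}

The homology of a polyhedron can be computed from its normal form. So the main theorem restricts to complete lists for the torsion free and the $2$-torsion free categories studied in \cite{BD1,BD2,Dr,PZ,ZP}, for every $k$. These lists are described by a membership test and not by closed tables, which wildness rules out in general. The degrees of our polynomial bounds depend on the dimension, and we have made no attempt to keep them small.

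Two questions remain. For unstable suspensions we obtain an equivalence test but no normal form, since self-maps no longer act additively on attaching maps. Is there a polynomial-time normal form in that case too? And can the stable normal form be computed in time $f(n,k)\,s^{C}$, where $s$ is the size of the input and $C$ is an absolute constant?

\end{document}
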